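\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem*{hypothesis*}{Hypothesis H}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\E}{\mathbb E}

\title{Universal compression with logarithmic overhead, and near-optimal extractors and lossless expanders, from circuit lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal compressor matches every description system up to an additive overhead. Bauwens and Zimand obtained overhead $O(\log^2 n)$ in polynomial time, and the optimal overhead $O(\log n)$ by a search that takes doubly exponential time. The gap reflects an old problem: to construct lossless expanders and extractors that have logarithmic seed length and waste almost no entropy.

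We construct these objects deterministically, in time polynomial in the number of vertices, assuming that $\mathsf E$ requires nondeterministic circuits of exponential size. This is the usual assumption for $\mathsf{AM}=\mathsf{NP}$. The expanders have $N$ left vertices, degree $D=\poly(\log N/\eps)$ and $O(KD/\eps)$ right vertices, and they expand all sets of size at most $K$. The extractors have seed length $O(\log(n/\eps))$ and entropy loss $2\log(1/\eps)+O(1)$. It follows that for every $\alpha>0$, universal compression to length $m$ with logarithmic overhead is possible in time $2^{\alpha m}\poly(n)$, also with many senders.

The main step is unconditional. It turns a family of graphs, most of which are good, into a single good graph, by letting each input select a member of the family. The same step answers a question of Bauwens and Zimand for compressors that use linearly many random bits. Logarithmic overhead in polynomial time remains open.
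\end{abstract}

\section{Introduction}

A sender holds an $n$-bit string. The receiver knows a set of $2^k$ candidates that contains it, and the sender knows only $k$. Bauwens and Zimand~\cite{BZ} showed that, without shared randomness, a message of length $k+O(\log^2 n)$ can be computed in probabilistic polynomial time. They also showed that the best possible length is $k+\Theta(\log n)$. Their compressor with this length first searches exhaustively for a suitable bipartite graph.

A random graph is suitable, so one might hope to replace the search by a pseudorandom generator. However, a generator produces a \emph{list} of graphs, most of which are good. No efficient way to recognize a good one is known. The list is exponentially long in $k$, so taking the union of its members ruins the degree. We show how to use the whole list without paying for its length.

We work under the following standard assumption, where $\mathsf E=\mathsf{DTIME}(2^{O(n)})$.

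\begin{hypothesis*}
There are a language in $\mathsf E$ and a constant $\beta>0$ such that, for all large $n$, every nondeterministic circuit for this language on $n$-bit inputs has size at least $2^{\beta n}$.
\end{hypothesis*}

\noindent
Our results fall short of the full goal in two ways. The main theorems depend on H, and their running time is polynomial in the size of the graph rather than in $n$.

\subsection*{Single source compression}

We use the definitions of~\cite{BZ}. A \emph{decompressor} $\cD$ is any partial function on strings, computable or not, and $\mathrm C_\cD(x)$ is the least length of a $p$ with $\cD(p)=x$. A \emph{compressor} is a probabilistic algorithm that maps $\eps$, $m$ and $x$ to an $m$-bit string $\cC_{\eps,m}(x)$.

\begin{definition}
A compressor $\cC$ is \emph{$\Delta$-optimal} if for each decompressor $\cD$ there is a decompressor $\cD'$ with
\[
\Pr[\cD'(\cC_{\eps,m}(x))=x]\;\ge\;1-\eps\qquad\text{whenever } m\ge \mathrm C_\cD(x)+\Delta .
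\]
\end{definition}

\begin{theorem}\label{th:compress}
Assume H. For every constant $\alpha>0$ there is an $O(\log\frac{|x|}{\eps})$-optimal compressor that runs in time $2^{\alpha m}\poly(|x|)$.
\end{theorem}

\noindent
By~\cite[Proposition 1.4]{BZ}, this overhead is optimal up to a constant factor for $2^{-|x|/4}\le\eps\le1/4$, whatever computable running time is allowed.

\subsection*{Distributed compression}

Every optimal compressor can be used for Slepian--Wolf coding~\cite[Theorem 1.5]{BZ}. Applying that theorem to the compressor above gives the following. Here $x_J$ is the subtuple indexed by $J$, and conditional complexity is defined with a two-argument decompressor.

\begin{corollary}
Assume H, and let $\cC$ be as in Theorem~\ref{th:compress}. There is a constant $a$ such that for each $\cD$ some $\cD'$ has the following property. If $t$ senders hold $x_1,\dots,x_t$ and
\[
\mathrm C_\cD(x_J\mid x_{[t]\setminus J})\;<\;\sum_{j\in J}\Big(m_j-a\log\tfrac{t|x_j|}{\eps}\Big)\qquad\text{for all nonempty } J\subseteq[t],
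\]
then $\cD'$ recovers all the strings from $\eps$ and the independently computed codes $\cC_{\eps,m_j}(x_j)$, with probability at least $1-8t\eps$.
\end{corollary}

\subsection*{Expanders and extractors}

A \emph{seeded function} is a map $f\colon\zo^n\times\zo^d\to\zo^m$. We write $f_y(x)=f(x,y)$, and $Y$ always denotes a uniform seed independent of the input.

The function $f$ is \emph{$(K,\eps)$-lossless} if $\E_y|f_y(S)|\ge(1-\eps)|S|$ for all sets $S$ of size at most $K$. Equivalently, in the graph of left degree $D=2^d$ that joins $x$ to the pairs $(y,f_y(x))$, each such set has at least $(1-\eps)D|S|$ neighbors. The function $f$ is a \emph{strong $(k,\eps)$-extractor} if $(Y,f_Y(X))$ is $\eps$-close to uniform whenever $X$ has min-entropy at least $k$. Throughout, $\eps\le1/2$ and logarithms are binary.

\begin{theorem}\label{th:graphs}
Assume H and fix $\alpha>0$. For all $k\le n$ and $\eps$ there are
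\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item a $(2^k,\eps)$-lossless function with output length $k+\log\frac1\eps+O(1)$, and
\item a strong $(k,\eps)$-extractor with output length $k-2\log\frac1\eps-O(1)$.
\end{enumerate}
Both have seed length $O(\log\frac n\eps)$, and both can be evaluated by a deterministic algorithm in time $2^{\alpha k}\poly(n,\log\frac1\eps)$.
\end{theorem}

\noindent
The output lengths agree with those of the probabilistic method up to additive constants, and the seed lengths agree up to constant factors. For extractors, the entropy loss cannot be improved~\cite{RT}.

With $N=2^n$, the whole graph in (a) can be printed in time $\poly(N/\eps)$. Berinde et al.~\cite{BGIKS} proved that the adjacency matrix $A$ of a $(K,\eps)$-lossless expander of degree $D$ satisfies the inequalities below. So we obtain near-optimal matrices for sparse recovery.

\begin{corollary}
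Assume H. Given $N$, $K$ and $\eps$, one can compute in deterministic time $\poly(N/\eps)$ a $0/1$ matrix $A$ with $N$ columns and $K\cdot\poly(\log N/\eps)$ rows, and a number $D$, such that
\[
(1-2\eps)D\|v\|_1\;\le\;\|Av\|_1\;\le\; D\|v\|_1
\]
for all $v\in\mathbb R^N$ with at most $K$ nonzero entries.
\end{corollary}

\subsection*{From compressors to explicit conductors}

A compressor may toss many more coins than it reveals. Bauwens and Zimand asked whether a polynomial-time compressor with logarithmic overhead would yield an explicit conductor with a logarithmic seed~\cite[Section 4]{BZ}. They sketched a version of this for non-uniform circuits. We obtain a uniform algorithm when the number of coins is linear. Hypothesis H is not needed here.

\begin{theorem}\label{th:question}
Suppose that some $O(\log\frac{|x|}\eps)$-optimal compressor runs in polynomial time and uses $O(|x|+m+\log\frac1\eps)$ random bits. Then for all $k\le n$ and $\eps$ there is a $(2^k,\eps)$-lossless function with seed length $O(\log\frac n\eps)$ and output length $k+O(\log\frac n\eps)$, which can be evaluated in deterministic time $\poly(n/\eps)$.
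\end{theorem}

\subsection*{Related works and comparison with our results}

Guruswami, Umans and Vadhan~\cite{GUV} use logarithmic seeds to condense losslessly to about $(1+\gamma)k$ bits and to extract $(1-\gamma)k$ bits, for any constant $\gamma>0$. Kalev and Ta-Shma~\cite{KT} give another lossless condenser with similar parameters. Dvir, Kopparty, Saraf and Sudan~\cite{DKSS}, and Ta-Shma and Umans~\cite{TU}, reduce the entropy loss of extractors to $k/\poly(\log n)$ when the error is not too small.

To extract everything, one repeats the extraction about $\log k$ times~\cite{WZ}. This is the source of the $\log^2 n$ term in~\cite{BZ}, and such seed lengths are still used in recent work~\cite[Section 2.5]{Li}. Removing the extra factor is an open problem in Vadhan's monograph~\cite[Chapter 6]{Vad}. Logarithmic seed and logarithmic loss are known for dispersers~\cite{TUZ}. The constructions above are unconditional and take time $\poly(n)$. We are not aware of an earlier construction with the parameters of Theorem~\ref{th:graphs} in time $\poly(2^n)$, with or without a hardness assumption.

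Hypothesis H comes from the derandomization of Arthur--Merlin games~\cite{KvM,MV,SU05,SU06}. Assumptions of this kind have been used to compress efficiently described sets~\cite{VZ} and to extract from efficiently samplable sources~\cite{TV,BCGSZ}. Our sets and sources are arbitrary.

Several of our ingredients are borrowed. Goldreich and Wigderson~\cite{GW} extract a good advice string from the input of an algorithm, and accept errors on a small set of inputs. We do the same with the seed of a generator. Cheraghchi, Shokrollahi and Wigderson~\cite{CSW} use hardness to produce ensembles of mostly good codes. The relation between limited independence and expansion appears in~\cite{Sie}. What we add is the reduction of Theorem~\ref{th:advice}. It counts the advice as part of the extracted entropy, and it repairs the exceptional inputs without lengthening the output.

\section{Selecting a graph with the input}

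This section is unconditional. We put $\lambda=\lceil\log(n/\delta)\rceil$, where $\delta\le1/2$ is the error parameter. The letter $c_0$ denotes a sufficiently large absolute constant, and \emph{explicit} means computable in time $\poly(n,\lambda)$.

\begin{theorem}\label{th:advice}
Let $c\ge1$, $w\ge c_0\lambda$ and $45cw\le k\le n$ be integers. Let $(h^i)_{i\in\zo^{cw}}$ be a family of seeded functions on $n$-bit strings, with seed length $d'$ and output length $m'$. There is a seeded function $F$ with seed length $d'+O(\lambda\log\frac kw)$ and output length $k-w+m'$ such that:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item if $h^i$ is $(2^w,\delta)$-lossless for all but a $\delta$ fraction of the $i$, then $F$ is $(2^k,7\delta)$-lossless;
\item if $h^i$ is a strong $(w-1,\delta)$-extractor for all but a $\delta$ fraction of the $i$, then $F$ is a strong $(k,11\delta)$-extractor.
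\end{enumerate}
Evaluating $F$ takes time $\poly(n)$ and one evaluation of one function $h^i$.
\end{theorem}

\noindent
The idea is as follows. Known extractors give the first $k-w$ output bits cheaply when $w$ is a constant fraction of $k$. After these bits, about $2^w$ candidates remain. We use some of the extracted bits as the index $i$ and finish with $h^i$. The remaining candidates may depend on $i$ in any way. This is harmless, because a good $h^i$ works for \emph{all} sets of size $2^w$.

There is one difficulty. A small set may consist entirely of strings that select bad indices. Appending a lossless condenser for small sets would cost $\Omega(w)$ bits. Instead, we hide this condenser inside a block of extracted bits.

\subsection*{Splitters}

\begin{definition}
A seeded function $f$ is a \emph{$(K\to L,\delta)$-splitter} if for every set $S$ of size at most $K$,
\[
\E_y\ \sum_z\min\{L,\,|S\cap f_y^{-1}(z)|\}\;\ge\;(1-\delta)|S| .
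\]
\end{definition}

\noindent
The $(K\to1,\delta)$-splitters are exactly the $(K,\delta)$-lossless functions.

\begin{lemma}\label{lem:decode}
A function $f$ is a $(K\to L,\delta)$-splitter if and only if for every random variable $X$ with at most $K$ values there are lists $g(y,z)$ of size at most $L$ with $\Pr[X\in g(Y,f_Y(X))]\ge1-\delta$. For the ``if'' direction, it suffices to consider $X$ uniform on a set.
\end{lemma}

\begin{proof}
Let $f$ be a splitter and let $P$ be the distribution of $X$. Let $g(y,z)$ consist of the $L$ most probable elements of $f_y^{-1}(z)$, or of all of them if there are fewer. For $t>0$ put $S_t=\{x:P(x)>t\}$. Then $|g(y,z)\cap S_t|=\min\{L,|S_t\cap f_y^{-1}(z)|\}$. Hence the probability of success is
\[
\int_0^1\E_y\sum_z|g(y,z)\cap S_t|\,dt\;\ge\;(1-\delta)\int_0^1|S_t|\,dt\;=\;1-\delta .
\]
Conversely, if $X$ is uniform on $S$, the list $g(y,z)$ contains at most $\min\{L,|S\cap f_y^{-1}(z)|\}$ elements of $S\cap f_y^{-1}(z)$. Summing over $z$ gives the defining inequality.
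\end{proof}

\begin{lemma}\label{lem:compose}
Let $f$ be a $(K\to L,\delta)$-splitter and $f'$ an $(L\to L',\delta')$-splitter. With independent seeds, the map $x\mapsto(f_y(x),f'_{y'}(x))$ is a $(K\to L',\delta+\delta')$-splitter.
\end{lemma}

\begin{proof}
Take the lists $g$ of Lemma~\ref{lem:decode} for $f$. Condition on $Y=y$, on $f_y(X)=z$ and on $X\in g(y,z)$. Now $X$ has at most $L$ values and is independent of $Y'$, so the lemma applies to $f'$.
\end{proof}

\begin{lemma}\label{lem:extsplit}
A strong $(\kappa,\delta)$-extractor with $m$ output bits is a $(2^j\to2^{j-m},\delta)$-splitter for every integer $j\ge\kappa+m$.
\end{lemma}

\begin{proof}
Let $|S|\le2^j$ and $L=2^{j-m}$. If $|S|\le2^\kappa$, then $|S|\le L$ and there is nothing to prove. Otherwise put $n_{y,z}=|S\cap f_y^{-1}(z)|$. Since $L\ge|S|2^{-m}$,
\[
\E_y\sum_z\big(n_{y,z}-L\big)_+\;\le\;\E_y\sum_z\big(n_{y,z}-|S|2^{-m}\big)_+\;\le\;\delta|S|.
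\]
The last step holds because the middle expression is $|S|$ times the distance of the output from uniform.
\end{proof}

\subsection*{A block that is both lossless and extracting}

We need two results of Guruswami, Umans and Vadhan. The first is their Theorem 1.5 in its strong form; see also~\cite[Chapter 6]{Vad}. Its output can be truncated to any shorter length.

\begin{theorem}[\cite{GUV}]\label{th:guv}
For $c_0\lambda\le\kappa\le n$ there is an explicit strong $(\kappa,\delta/n)$-extractor with seed length $O(\lambda)$ and $\lfloor\kappa/2\rfloor$ output bits.
\end{theorem}

\noindent
The second is a choice of parameters in their expander, which we verify in Appendix~\ref{app:linear}.

\begin{lemma}\label{lem:linear}
For $1\le\ell\le n$ there is an explicit $(2^\ell,\delta)$-lossless function $C$ with seed length $O(\lambda)$ and output length at most $2\ell+O(\lambda)$, such that each $C_y$ is $\F_2$-linear.
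\end{lemma}

\begin{lemma}\label{lem:block}
Let $\ell\ge c_0\lambda$ and $16\ell\le n$. There is an explicit function $p$ with seed length $O(\lambda)$ and output length $6\ell$ that is both $(2^\ell,2\delta)$-lossless and a strong $(16\ell,2\delta)$-extractor.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:linear} gives linear $(2^\ell,\delta)$-lossless functions $C$ and $C'$ on strings of length $n$ and $6\ell$, respectively. Since $\ell\ge c_0\lambda$, we may pad their outputs with zeros to length $3\ell$. The kernel of each $C'_y$ has dimension at least $3\ell$. By Gaussian elimination we compute an injective linear map $J_y\colon\F_2^{3\ell}\to\ker C'_y$. Let $E$ be a strong $(12\ell,\delta)$-extractor with $6\ell$ output bits. With three independent seeds, put
\[
u=C_{y_1}(x),\qquad v=E_{y_2}(x),\qquad p(x)=v+J_{y_3}u .
\]

\emph{Losslessness.} Let $X$ have at most $2^\ell$ values. For each $y_2$, the variable $v$ has at most $2^\ell$ values and is independent of $y_3$. By the choice of $J_{y_3}$ we have $C'_{y_3}(p(X))=C'_{y_3}(v)$. So Lemma~\ref{lem:decode} recovers $v$ with error at most $\delta$. Subtracting $v$ from $p(X)$ reveals $u$, and from $u$ we recover $X$ with a further error of at most $\delta$.

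\emph{Extraction.} Let $X$ have min-entropy at least $16\ell$, and fix $y_1$ and $y_3$. Except with probability $2^{-\ell}\le\delta$, the observed value of $u$ has probability at least $2^{-4\ell}$. Given such a value, $X$ has min-entropy at least $12\ell$, so $(y_2,v)$ is $\delta$-close to uniform. Adding the constant $J_{y_3}u$ to $v$ preserves this.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:advice}}

Put $\ell=2cw$. We first compute a string $Z$, which is a concatenation of blocks with independent seeds.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item The first block $I$ has $cw$ bits. It is the output of a strong $(\ell,\delta)$-extractor.
\item The second block has $6\ell=12cw$ bits. It is the output of $p$ from Lemma~\ref{lem:block}.
\item Start with $j=k-13cw$. While $j>w$, let $j'=\max\{w,\lceil2j/3\rceil\}$, append $j-j'$ bits from a strong $(j',\delta/n)$-extractor, and replace $j$ by $j'$. Theorem~\ref{th:guv} provides this extractor, because $j-j'\le j'/2$.
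\end{itemize}
The string $Z$ has length $k-w$. There are $O(\log(k/w))$ blocks, and at most $n$, so their joint seed $Y$ has length $O(\lambda\log(k/w))$. With one more seed $Y'$, we define
\[
F(x)\;=\;\big(Z,\;h^{I}_{Y'}(x)\big).
\]

We claim that $x\mapsto Z$ is a $(2^k\to2^w,4\delta)$-splitter. Apply Lemma~\ref{lem:extsplit} to each block. For the first block its condition is $k-cw\ge\ell$. For the second it is $k-13cw\ge16\ell$. Both follow from $k\ge45cw$, and for the other blocks the condition holds with equality. Lemma~\ref{lem:compose} now gives the claim, with total error $\delta+2\delta+\delta$.

Call an index $i$ \emph{good} if $h^i$ has the property assumed in the part being proved. If the input has min-entropy at least $\ell$, then $I$ is $\delta$-close to uniform, and so
\begin{equation}\label{eq:good}
\Pr[\,I\text{ is not good}\,]\;\le\;2\delta .
\end{equation}

\medskip\noindent
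\emph{Proof of (a).} Let $X$ be uniform on a set $S$ of size at most $2^k$. By Lemma~\ref{lem:decode}, it is enough to recover $X$ with error $7\delta$. If $|S|\le2^\ell$, the second block alone does this with error $2\delta$.

Suppose that $|S|>2^\ell$, so that \eqref{eq:good} holds. By the claim, there are lists $g(Y,Z)$ of size at most $2^w$ that miss $X$ with probability at most $4\delta$. Condition on a value of $(Y,Z)$ in which $I$ is good, and on $X\in g(Y,Z)$. Now $h^I$ is a fixed $(2^w,\delta)$-lossless function. The variable $X$ has at most $2^w$ values and is independent of $Y'$. So $X$ can be recovered from $Y'$ and $h^I_{Y'}(X)$ with error $\delta$. The total error is at most $2\delta+4\delta+\delta$.

\medskip\noindent
\emph{Proof of (b).} Every source of min-entropy at least $k$ is a mixture of uniform distributions on sets of size $2^k$. So let $X$ be uniform on such a set $S$. Since $2^w=|S|2^{-(k-w)}$, the splitter inequality for $S$ says that $(Y,Z)$ is $4\delta$-close to uniform.

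Call a value $(y,z)$ \emph{light} if fewer than $2^{w-1}$ elements of $S$ produce $z$ with seed $y$. Let $P$ be the distribution of $(Y,Z)$ and let $U$ be the uniform one. A light value satisfies $P(y,z)\le U(y,z)-P(y,z)$, so the light values have total probability at most $4\delta$.

Given a value that is not light and has a good $I$, the source has min-entropy at least $w-1$. Then $(Y',h^I_{Y'}(X))$ is $\delta$-close to uniform. Using \eqref{eq:good}, the distance of $(Y,Y',F(X))$ from uniform is at most $4\delta+4\delta+2\delta+\delta$. \qed

\section{Optimal compression from hardness: Proof of Theorems~\ref{th:compress} and~\ref{th:graphs}}

\subsection*{A family with short indices}

We use Hypothesis H only through the following theorem.

\begin{theorem}[\cite{IW,KvM,SU05,SU06}]\label{th:prg}
Assume H. There is a constant $b$ and, for every large $s$, a map $G\colon\zo^{b\lceil\log s\rceil}\to\zo^s$, computable uniformly in time $\poly(s)$, with the following property. For each nondeterministic circuit of size at most $s$, the acceptance probabilities on a uniform input and on $G$ of a uniform seed differ by at most $1/s$.
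\end{theorem}

\noindent
A table of a random function on $n$-bit strings is too long to be generated from $O(w)$ bits in this way. But a violation of losslessness or of extraction involves only $2^{O(w)}$ entries of the table. So limited independence is enough, and the relevant test is small.

\begin{proposition}\label{prop:family}
Assume H. There is a constant $c$ such that for $c_0\lambda\le w\le n$, families $(h^i)_{i\in\zo^{cw}}$ as in parts (a) and (b) of Theorem~\ref{th:advice} exist with $d'=O(\lambda)$ and, respectively,
\[
m'=w+\lceil\log\tfrac1\delta\rceil+3\qquad\text{and}\qquad m'=w-2\lceil\log\tfrac1\delta\rceil-2 .
\]
The value $h^i_y(x)$ can be computed in time $2^{O(w)}$.
\end{proposition}

\begin{proof}
Put $K=2^w$, $d'=\lceil\log(3n/\delta^2)\rceil$ and $D=2^{d'}$. A \emph{key} is the coefficient list of a polynomial of degree less than $KD$ over the field of size $2^{n+d'+m'}$. Such a field can be constructed deterministically~\cite{Sho}. The key defines a seeded function: evaluate the polynomial at the field element $(x,y,0^{m'})$ and keep the first $m'$ bits. For a uniform key, any $KD$ values of this function are independent and uniform. Since $n,D\le2^{O(w)}$, a key has $2^{O(w)}$ bits.

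Call a key \emph{bad} if its function fails to be $(K,\delta)$-lossless in case (a), or fails to be a strong $(w-1,\delta)$-extractor in case (b). The usual union bounds need only $KD$-wise independence. They show that a uniform key is bad with probability at most $\delta/2$; see Appendix~\ref{app:random}.

The bad keys are accepted by a nondeterministic circuit of size $2^{O(w)}$. In case (a), the circuit guesses a set $S$ of size at most $K$, computes the $|S|D$ values on it and counts the distinct outputs for each seed. In case (b), it guesses a set of size $K/2$ and computes the distance of the output distribution from uniform.

Choose $s=2^{aw}$, with an absolute integer constant $a$, so that $s$ exceeds the key length, the circuit size and $2/\delta$. Let $h^i$ be the function whose key is the appropriate prefix of $G(i)$. The index $i$ has $abw$ bits. By Theorem~\ref{th:prg}, the fraction of indices that give a bad key is at most $\delta/2+1/s\le\delta$. Both $G(i)$ and the value of the polynomial are computed in time $2^{O(w)}$.
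\end{proof}

\subsection*{Proof of Theorem~\ref{th:graphs}}

Put $\delta=\eps/11$ and $w=\lfloor\gamma k\rfloor$. Here $\gamma\le1/(45c)$ is a constant, small enough that the time in Proposition~\ref{prop:family} is at most $2^{\alpha k}$. If $w\ge c_0\lambda$, apply Theorem~\ref{th:advice} to the two families of that proposition. The seed length is $O(\lambda\log\frac1\gamma)=O(\log\frac n\eps)$, and $k-w+m'$ is the claimed output length in both cases.

If $w<c_0\lambda$, then $k=O(\lambda)$ and standard tools suffice. Apply Lemma~\ref{lem:linear} with $\ell=k$, which shortens the input to $O(\lambda)$ bits. Then apply a pairwise independent hash function, whose seed has $O(\lambda)$ bits.

For (a), hash to $k+\lceil\log\frac1\delta\rceil$ bits. Among $2^k$ strings, a given one collides with another with probability at most $\delta$. So we can decode the condensed string and then the input, with total error $2\delta$. For (b), take a source that is uniform on $2^k$ strings. On average over the first seed, the condensed source is $\delta$-close to one of min-entropy $k$. The leftover hash lemma~\cite[Chapter 6]{Vad} extracts $k-2\lceil\log\frac1\delta\rceil$ bits from it, with a further error of at most $\delta$. \qed

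\subsection*{Proof of Theorem~\ref{th:compress}}

In~\cite{BZ}, a probabilistic function is a \emph{$(K,\eps)$-conductor} if, for every set $S$ of size at most $K$, its output distribution $P$ on a uniform element of $S$ satisfies $\sum_z(P(z)-1/|S|)_+\le\eps$. The following is proved in~\cite[Section 2]{BZ}.

\begin{theorem}[\cite{BZ}]\label{th:bz}
Suppose that for all $k\le n$ and $\eps$ we are given a $(2^k,\eps)$-conductor on $n$-bit strings that uses $O(\log\frac n\eps)$ random bits and has output length $k+O(\log\frac n\eps)$. Then there is an $O(\log\frac{|x|}\eps)$-optimal compressor. On target length $m$, it evaluates one of these conductors with some $k\le m$, and otherwise runs in polynomial time.
\end{theorem}

\noindent
Let $F$ be the function of Theorem~\ref{th:graphs}(a), with $D$ seeds, and consider $x\mapsto(Y,F_Y(x))$. For $|S|\le2^k$, put $n_{y,z}=|S\cap F_y^{-1}(z)|$. The output $(y,z)$ has probability $n_{y,z}/(D|S|)$, and
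\[
\sum_{y,z}\Big(\frac{n_{y,z}}{D|S|}-\frac1{|S|}\Big)_+\;\le\;\sum_{y,z}\frac{(n_{y,z}-1)_+}{D|S|}\;=\;1-\frac{\E_y|F_y(S)|}{|S|}\;\le\;\eps .
\]
So this map is a conductor with the required lengths, and Theorem~\ref{th:bz} applies. \qed

\section{Removing the coins of a compressor: Proof of Theorem~\ref{th:question}}

We use the compressor to build a family for Theorem~\ref{th:advice}(a). The index of a member describes a small sample of the compressor's random strings.

\begin{proposition}\label{prop:sample}
Under the assumption of Theorem~\ref{th:question}, there is a constant $c$ with the following property. For $c_0\lambda\le w\le n/3$ there is a family $(h^i)_{i\in\zo^{cw}}$ with seed length $O(\lambda)$ and output length $w+O(\lambda)$, computable in time $\poly(n/\delta)$, in which all but a $\delta$ fraction of the members are $(2^w,5\delta)$-lossless.
\end{proposition}

\begin{proof}
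We first apply Lemma~\ref{lem:linear} to shorten the input to $3w$ bits. By Lemma~\ref{lem:decode}, this adds $\delta$ to the error. It remains to handle inputs of length $3w$ with error $4\delta$.

Let the integer $\Delta=O(\lambda)$ bound the overhead on these inputs for error $\delta$. For $2\le j\le w$, put $F_j(x)=\cC_{\delta,j+\Delta}(x)$. Any set $S$ of size at most $2^j$ can be given descriptions of length $j$ by some decompressor. Hence, by optimality, there is a function $g$ with
\begin{equation}\label{eq:inv}
\Pr[g(F_j(x))=x]\;\ge\;1-\delta\qquad\text{for all }x\in S .
\end{equation}

\medskip\noindent
\emph{Few inputs have a spread-out output.} Put $L=2^{\Delta+2}$. Let $B_j$ be the set of $x$ for which no $L$ values of $F_j(x)$ have total probability at least $1-\delta$. Suppose $B_j$ is nonempty, and take $S\subseteq B_j$ of size $\min\{|B_j|,2^j\}$. The sets $g^{-1}(x)$ from \eqref{eq:inv} are disjoint, and each has more than $L$ elements among the $2^{j+\Delta}$ outputs. Thus $|S|<2^{j-2}$, which forces $S=B_j$. We conclude that
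\begin{equation}\label{eq:few}
|B_j|\;<\;2^{j-2},\qquad\text{and in particular } B_2=\emptyset .
\end{equation}
This counting argument is adapted from~\cite[Section 4]{BZ}.

\medskip\noindent
\emph{Sampling the coins.} Let $R=O(w)$ bound the number of coins of all the $F_j$, and put $\eta=\delta/L$. Enlarge $R$ to a sufficiently large constant multiple of $w$. Let $E$ be a $(2R,\eta)$-extractor from Theorem~\ref{th:guv}, with input length $cw$, output length $R$ and seed length $O(\lambda)$. We use it as a sampler, as in~\cite{Zuc}. For each $T\subseteq\zo^R$, fewer than $2^{2R+1}$ indices $i$ satisfy
\[
\big|\Pr_y[E_y(i)\in T]-|T|2^{-R}\big|\;>\;\eta .
\]
Otherwise, $2^{2R}$ of them would err in the same direction, and the uniform distribution on these would violate the extractor property.

Let $P_{j,x}$ be the distribution of $F_j(x)$. Let $\tilde P_{j,x}$ be its distribution when the coins are $E_Y(i)$. There are $2^{O(w)}$ triples $(j,x,z)$. So for a large enough constant $c$, all but a $\delta$ fraction of the indices $i$ satisfy
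\begin{equation}\label{eq:close}
|\tilde P_{j,x}(z)-P_{j,x}(z)|\;\le\;\eta\qquad\text{for all } j,x,z .
\end{equation}

\medskip\noindent
\emph{The function $h^i$.} Say that $x$ \emph{passes} level $j$ if the $L$ most probable values of $\tilde P_{j,x}$ have total probability at least $1-2\delta$. This can be checked in time $\poly(n/\delta)$ by trying all seeds. Let $j(x)$ be the largest level that $x$ passes, or $2$ if there is none. The output $h^i_y(x)$ consists of $j(x)$ and the value of $F_{j(x)}(x)$ with coins $E_y(i)$, padded to a common length $w+O(\lambda)$.

Assume \eqref{eq:close}. Since $L\eta=\delta$, every $x\notin B_j$ passes level $j$. In particular, every $x$ passes level $2$. Moreover, if $x$ passes level $j$, then
\[
\sum_z\big(\tilde P_{j,x}(z)-P_{j,x}(z)\big)_+\;\le\;L\eta+2\delta\;=\;3\delta ,
\]
so the two distributions are $3\delta$-close.

Now let $|S|\le2^w$ and $S_j=\{x\in S:j(x)=j\}$. For $j<w$, the elements of $S_j$ fail level $j+1$, so they lie in $B_{j+1}$. By \eqref{eq:few}, we have $|S_j|\le2^j$ for every $j$. The decoder reads $j$ from the output and applies the function $g$ of \eqref{eq:inv} for $S_j$. Its error is at most $\delta+3\delta$ on each $x\in S$. By Lemma~\ref{lem:decode}, $h^i$ is $(2^w,4\delta)$-lossless on inputs of length $3w$.
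\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:question}]
Put $\delta=\eps/35$ and $w=\lfloor k/(45c)\rfloor$. If $w<c_0\lambda$, then $k=O(\lambda)$ and Lemma~\ref{lem:linear} already gives output length $k+O(\lambda)$. Otherwise apply Theorem~\ref{th:advice}(a), with error parameter $5\delta$, to the family of Proposition~\ref{prop:sample}. The result is $(2^k,\eps)$-lossless, with seed length $O(\lambda)$ and output length $k+O(\lambda)$. It can be evaluated in time $\poly(n/\eps)$.
\end{proof}

\begin{remark*}
Theorem~\ref{th:advice} also reduces the polynomial-time problem to a Monte Carlo construction. It would suffice to find functions that are computable in polynomial time from a key of $O(w)$ bits, and that are lossless for sets of size $2^w$ for most keys, with logarithmic seed and output length $w+O(\log\frac n\eps)$. We do not know such a family.
\end{remark*}

\appendix

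\section{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

We use~\cite[Theorem 3.3]{GUV}, which states the following. Let $Q$ be an irreducible polynomial of degree $n$ over $\F_q$, and let $h\ge2$ and $t\ge1$ be integers. Map a polynomial $f$ of degree less than $n$ and a seed $y\in\F_q$ to
\[
C_y(f)\;=\;\big(f(y),\ (f^h\bmod Q)(y),\ \dots,\ (f^{h^{t-1}}\bmod Q)(y)\big).
\]
Then every set $S$ of at most $h^t$ polynomials satisfies $\sum_y|C_y(S)|\ge\big(q-(n-1)(h-1)t\big)|S|$.

Let $h$ be the least power of $2$ with $h\ge n\ell/\delta$, and put $q=h^2$ and $t=\lceil\ell/\log h\rceil$. Read the $n$ input bits as the coefficients of $f$. Then $h^t\ge2^\ell$ and $(n-1)(h-1)t\le\delta q$, so $C$ is $(2^\ell,\delta)$-lossless. The seed has $2\log h=O(\lambda)$ bits, and the output has $2t\log h\le2\ell+2\log h$ bits.

Since $h$ is a power of the characteristic, each $C_y$ is $\F_2$-linear; this observation appears in~\cite{Che}. The field and the polynomial $Q$ can be found in deterministic time $\poly(n,\lambda)$ by~\cite{Sho}. \qed

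\section{Functions with limited independence}\label{app:random}

We verify the probability bound used in Proposition~\ref{prop:family}. Recall that $D\ge3n/\delta^2$ and that any $KD$ values of the function are independent and uniform. Also $\delta\ge2^{-n}$, because $\lambda\le n$.

\medskip\noindent
\emph{Case (a).} Fix a set $S$ of size $j\le K$, and reveal its $jD$ values one at a time. Whatever has been revealed so far, the next value equals an earlier value with the same seed with probability at most $K2^{-m'}\le\delta/8$. The set violates losslessness only if this happens at least $t=\lceil\delta jD\rceil$ times. The probability of that is at most
\[
\binom{jD}{t}\Big(\frac\delta8\Big)^t\;\le\;\Big(\frac e8\Big)^t\;\le\;2^{-3nj}.
\]
There are at most $2^{nj}$ sets of size $j$. So the key is bad with probability at most $\sum_{j\ge1}2^{-2nj}\le2^{1-2n}\le\delta/2$.

\medskip\noindent
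\emph{Case (b).} Put $K'=K/2$, so that $2^{m'}\le\delta^2K'/2$. Fix a set $S$ of size $K'$ and a set $T$ of pairs $(y,z)$. Consider the fraction of the $K'D$ pairs $(y,h_y(x))$, with $x\in S$, that lie in $T$. Its expectation is the density of $T$. By Hoeffding's inequality, it exceeds this density by more than $\delta$ with probability at most $2^{-2\delta^2K'D}$. The number of choices of $S$ and $T$ is at most
\[
2^{nK'}\cdot2^{D2^{m'}}\;\le\;2^{\delta^2K'D}.
\]
So the key is bad with probability at most $2^{-\delta^2K'D}\le2^{-3n}\le\delta/2$.

\end{document}
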